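\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Gong-Song conjecture for prime powers]{Difference balanced functions and the Gong-Song conjecture for prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B10; Secondary 11T71, 94A55}
\keywords{difference balanced function, $d$-homogeneous function, multiplier, ideal two-level autocorrelation}

\begin{abstract}
Gong and Song conjectured that difference balanced functions from $\gf_{q^n}^*$ to $\gf_q$ are $d$-homogeneous. Pott and Wang proved this for $q$ prime, and Low and Schmidt classified such functions for $n=1$. We decide the conjecture for all $q=p^m$ and all $n$. It holds exactly when $q$ is prime or $(q,n)=(4,1)$, and it holds up to an additive automorphism of $\gf_q$ exactly when $q$ is prime or $n=1$. We also prove a multiplier theorem for all $q$. When $\gcd(m,p-1)=1$ and $n\ge2$, it determines precisely which multiplier groups occur. If in addition $m$ is not a power of $p$, we show that the zero set is the only obstruction to homogeneity up to an additive automorphism. Finally, we give an infinite family of difference balanced functions with $q=4$ that are not even projections of $d$-homogeneous functions.
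\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Difference balanced functions tie the multiplicative group of one finite field to the additive group of another, and they are the algebraic form of sequences with ideal two-level autocorrelation. Let $p$ be any prime, including $2$, and let $q=p^m$. A function $f:\gf_{q^n}^*\to\gf_q$ is {\em balanced} if it takes the value $0$ exactly $q^{n-1}-1$ times and every other value exactly $q^{n-1}$ times. It is {\em difference balanced} if $f(ax)-f(x)$ is balanced for all $a\in\gf_{q^n}^*\setminus\{1\}$. It is {\em $d$-homogeneous} if $\gcd(d,q-1)=1$ and
$$
f(ax)=a^df(x)\qquad\text{for all } a\in\gf_q^*,\ x\in\gf_{q^n}^*.
$$
We call $f$ and $A\circ f$ {\em additively equivalent} if $A$ is an automorphism of $(\gf_q,+)$.

The standard examples are the trace function, the Helleseth-Gong functions~\cite{HG02}, the Lin function~\cite{Hu13} and their Gordon-Mills-Welch compositions~\cite{GMW62}. All of them are $d$-homogeneous, and Gong and Song~\cite{GS06} conjectured that every difference balanced function is. Since a difference balanced function becomes balanced after subtracting a constant, the conjecture is understood to concern balanced functions. Two cases have been treated.
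\begin{itemize}
\item[--] Pott and Wang~\cite{PW15} proved the conjecture for $q$ an odd prime by a multiplier theorem, and left prime powers open.
\item[--] Low and Schmidt~\cite{LS26} recently showed that for $n=1$ every balanced and difference balanced function is additively equivalent to a power map.
\end{itemize}
We know of no earlier work that decides the conjecture when $m,n\ge2$.

In this paper we decide it in all cases (Theorem~\ref{thm-main}). For $m,n\ge 2$ it is false, even if the values of the function may be permuted arbitrarily. The simplest counterexamples are additive maps whose kernel is not an $\gf_q$-subspace. These maps are familiar as sequences with the shift-and-add property~\cite{Bl96}, and they arise by the projection construction recalled in~\cite[Section~2.1]{PW15}. Only their bearing on the conjecture appears to be new. Most of our work concerns the questions that they raise.
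\begin{itemize}
\item[--] {\em How much homogeneity is forced?} The elements $a$ for which $f(ax)$ is an additive function of $f(x)$ form a subgroup of some $\gf_{p^k}^*$ with $k\mid m$. This subgroup contains $\gf_p^*$ and its index divides $\gcd(k,p-1)$ (Theorem~\ref{thm-mult}). For $n\ge2$, every $\gf_{p^k}^*$ with $k\mid m$ occurs (Theorem~\ref{thm-linear}).
\item[--] {\em Is the zero set the only obstruction?} It is, if $\gcd(m,p-1)=1$ and $m$ is not a power of $p$. In that case $f$ is additively equivalent to a $d$-homogeneous function as soon as $f^{-1}(0)$ is a union of cosets of $\gf_q^*$ (Theorem~\ref{thm-zero}). For these $q$, this extends the classification of difference balanced functions in~\cite{LS26}, where the zero set is empty, to a homogeneity theorem for all $n$.
\item[--] {\em Is every difference balanced function at least a projection of a $d$-homogeneous function?} No. There are counterexamples for $q=4$ and every $n$ that is not a power of $2$ (Theorem~\ref{thm-four}).
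\end{itemize}

Section~\ref{sec-pre} collects preliminaries, and Section~\ref{sec-mult} contains the multiplier theorem. Section~\ref{sec-zero} treats the zero set. Section~\ref{sec-counter} gives the counterexamples and the answer to the conjecture. Section~\ref{sec-con} lists what remains open.

\section{Preliminaries}\label{sec-pre}

Put $Q=q^n$ and $H=\gf_Q^*$. We write $\tr_{r/r'}$ for the trace from $\gf_r$ to $\gf_{r'}$, and $\zeta_w$ for a primitive complex $w$-th root of unity.

\subsection{Components}

The first lemma is~\cite[Theorem~3.1]{PW15}. We include a proof because $p$ is odd there.

\begin{lemma}\label{lem-balance}
If $f:H\to\gf_q$ is difference balanced, then $f-c$ is balanced for some $c\in\gf_q$.
\end{lemma}

\begin{proof}
Let $\lambda=q^{n-1}$ and $d_c=|f^{-1}(c)|$. Counting the pairs $(a,x)$ with $f(ax)=f(x)$ gives $\sum_c d_c^2=(Q-1)+(Q-2)(\lambda-1)$. As $\sum_c d_c=Q-1$, we get $\sum_c(d_c-\lambda)=-1$ and $\sum_c(d_c-\lambda)^2=1$. So one $d_c$ equals $\lambda-1$ and the others equal $\lambda$.
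\end{proof}

A {\em component} of $f$ is a function $\ell\circ f$, where $\ell:\gf_q\to\gf_p$ is additive. The components form an $\gf_p$-vector space $V(f)$. A function from the multiplicative group of a finite field of characteristic $p$ to $\gf_p$ is called {\em ideal} if it is balanced and difference balanced.

A function on $H$ is balanced if and only if its extension by $0\mapsto 0$ is equidistributed on $\gf_Q$, and equidistribution can be tested with additive characters. Hence {\em $f$ is balanced and difference balanced if and only if $\ell\circ f$ is ideal for every $\ell\neq0$.} In that case $\dim V(f)=m$.

For $a\in H$ and $s:H\to\gf_p$, define the {\em shift} $T_as$ by $(T_as)(x)=s(ax)$. There is a unique expansion
$$
s(x)=\sum_{j\in\bbZ/(Q-1)}\hat s(j)\,x^j,\qquad \hat s(j)\in\gf_Q .
$$
We have $\hat s(pj)=\hat s(j)^p$, and the coefficients of $T_as$ are $a^j\hat s(j)$. Let $J(s)=\{j:\hat s(j)\ne0\}$. If $s$ is ideal and $a\ne1$, then $T_as-s$ is balanced and hence nonzero. So for ideal $s$,
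\begin{equation}\label{eqn-aper}
a=1\iff T_as=s\iff a^j=1\ \text{ for all } j\in J(s).
\end{equation}

\subsection{Character sums and quoted results}

For an ideal function $s$ on $H$ and a complex character $\chi$ of $H$, put
$$
S_s(\chi)=\sum_{x\in H}\chi(x)\,\zeta_p^{s(x)}\ \in\ R:=\bbZ[\zeta_{p(Q-1)}].
$$
For the principal character $\chi_0$ we have $S_s(\chi_0)=-1$. For $\chi\ne\chi_0$,
\begin{equation}\label{eqn-char}
S_s(\chi)\overline{S_s(\chi)}=\sum_{a\in H}\chi(a)\sum_{x\in H}\zeta_p^{s(ax)-s(x)}=Q-1-\sum_{a\ne1}\chi(a)=Q .
\end{equation}

\begin{fact}\cite{Lan83}\label{fact-ideal}
For $c$ prime to $p$ and $i\ge0$, the automorphism of $R$ given by $\zeta_p\mapsto\zeta_p^c$ and $\zeta_{Q-1}\mapsto\zeta_{Q-1}^{p^i}$ fixes every prime ideal above $p$.
\end{fact}

\begin{fact}\cite{Zs92}\label{fact-zs}
If $m\ge3$ and $p^m\ne64$, then $p^m-1$ has a prime divisor that divides no $p^i-1$ with $0<i<m$.
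\end{fact}

\begin{fact}\cite[Corollary~3]{LS26}\label{fact-ls}
Let $f:\gf_q^*\to\gf_q^*$ be a bijection such that $x\mapsto f(ax)-f(x)$ is injective for all $a\in\gf_q^*\setminus\{1\}$. Then $f(x)=A(x^d)$, where $A$ is an automorphism of $(\gf_q,+)$ and $\gcd(d,q-1)=1$.
\end{fact}

\section{The multipliers of difference balanced functions}\label{sec-mult}

For a balanced and difference balanced function $f$, define
$$
\Gamma(f)=\{a\in H: T_aV(f)\subseteq V(f)\}.
$$
This is a subgroup of $H$, and it does not change under additive equivalence. An element $a$ lies in $\Gamma(f)$ if and only if $f(ax)=L_a(f(x))$ for an additive map $L_a$ of $\gf_q$. In the language of~\cite{PW15}, $(1,L_a)$ is then a multiplier of the generalized difference set $\{(x,f(x)):x\in H\}$.

We begin with single components. The next two statements follow the classical proof of the multiplier theorems (see~\cite{BJL99,Lan83}), which is also the method of~\cite[Section~5]{PW15}.

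\begin{lemma}\label{lem-shift}
Let $s$ and $s'$ be ideal functions on $H$ with $S_s(\chi)R=S_{s'}(\chi)R$ for all $\chi$. Then $s$ is a shift of $s'$.
\end{lemma}

\begin{proof}
Put $\Theta(a)=1+\sum_{x\in H}\zeta_p^{s(x)-s'(ax)}$. The sum $\sum_a\overline{\chi(a)}\Theta(a)$ equals $Q$ for $\chi=\chi_0$, and equals $S_s(\chi)\overline{S_{s'}(\chi)}$ otherwise. By \eqref{eqn-char} it always lies in $QR$. Fourier inversion gives $(Q-1)\Theta(a)\in QR$, so $\Theta(a)\in QR$.

Since $\sum_a\Theta(a)=Q$, there is an $a$ with $\Theta(a)\ne0$. As $\Theta(a)$ is a sum of $Q$ roots of unity, all conjugates of the nonzero algebraic integer $\Theta(a)/Q$ have absolute value at most $1$. Their product is a nonzero integer, so $|\Theta(a)|=Q$. All $Q$ summands are therefore equal to the first one, which is $1$. Thus $s=T_as'$.
\end{proof}

\begin{proposition}\label{pro-phase}
Let $s$ be an ideal function on $H$.
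\begin{itemize}
\item[(i)] For each $c\in\gf_p^*$, the function $cs$ is a shift of $s$.
\item[(ii)] There is a unique $b(s)\in H$ with $s(b(s)x^p)=s(x)$ for all $x$. It is characterized by
\begin{equation}\label{eqn-phase}
\hat s(j)^{p-1}=b(s)^j\qquad\text{for all } j\in J(s).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Each $S_s(\chi)$ divides $Q$, so the automorphisms in Fact~\ref{fact-ideal} fix the ideal $S_s(\chi)R$. One of them maps $S_s(\chi)$ to $S_{cs}(\chi)$. Thus (i) follows from Lemma~\ref{lem-shift}.

The function $s'(x)=s(x^p)$ is ideal, and $S_{s'}(\chi^p)=S_s(\chi)$. By Fact~\ref{fact-ideal}, this generates the same ideal as $S_s(\chi^p)$. So $s(x^p)=s(ax)$ for some $a$, and $b(s)=a^{-p}$ has the required property. Comparing the coefficients of $x^{pj}$ shows that this property is equivalent to \eqref{eqn-phase}. Uniqueness follows from \eqref{eqn-aper}.
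\end{proof}

Our main tool is that $\hat s(j)$ depends linearly on $s\in V(f)$, while \eqref{eqn-phase} constrains it multiplicatively. The linearity is also used in~\cite{LS26}, in a different way.

\begin{theorem}\label{thm-mult}
Let $f:H\to\gf_q$ be balanced and difference balanced, and let $\gf_{p^k}$ be the subfield of $\gf_Q$ generated by $\Gamma(f)$.
\begin{itemize}
\item[(i)] There is an integer $d_0$ prime to $p-1$ with $f(ax)=a^{d_0}f(x)$ for all $a\in\gf_p^*$. In particular, $\gf_p^*\subseteq\Gamma(f)$.
\item[(ii)] $k$ divides $m$, and the index of $\Gamma(f)$ in $\gf_{p^k}^*$ divides $\gcd(k,p-1)$.
\item[(iii)] $f$ is additively equivalent to a function $g$ with $g(ax)=a^dg(x)$ for all $a\in\Gamma(f)$, where $\gcd(d,q-1)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $V=V(f)$, $\Gamma=\Gamma(f)$ and $F=\gf_{p^k}$.

Let $c$ generate $\gf_p^*$ and let $0\ne s\in V$. By Proposition~\ref{pro-phase}, $cs=T_as$ for some $a$. Then $T_{a^i}s=c^is$ for all $i$, so $a$ has order $p-1$ by \eqref{eqn-aper}. Hence $a$ generates $\gf_p^*$, and $T_cs$ is a scalar multiple of $s$. Since this holds for every $s\in V$, the map $T_c$ is scalar on $V$. The scalar has order $p-1$ by \eqref{eqn-aper}. This proves (i).

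Let $\gamma$ generate $\Gamma$ and let $e$ be its order. Let $T$ be the restriction of $T_\gamma$ to $V$, and let $P$ be its minimal polynomial. We claim that $P$ is irreducible. For $k=1$ this follows from (i), so let $k>1$, that is, $\gamma^{p-1}\ne1$.

The polynomial $P$ divides $X^e-1$ and is therefore squarefree. Suppose that it has distinct monic irreducible factors $P_1,P_2$, and choose $0\ne s_i\in\ker P_i(T)$. For $j\in J(s_i)$ we have $P_i(\gamma^j)=0$, so $J(s_1)$ and $J(s_2)$ are disjoint. Thus $s_1+s_2$ has the same coefficients as $s_i$ on $J(s_i)$. By \eqref{eqn-phase} and \eqref{eqn-aper},
$$
b(s_1)=b(s_1+s_2)=b(s_2).
$$
The same argument applies to $Ts_1$ in place of $s_1$, so $b(Ts_1)=b(s_1)$. But \eqref{eqn-phase} gives $b(Ts_1)=\gamma^{p-1}b(s_1)$. This contradiction proves the claim.

The roots of $P$ are powers of $\gamma$. Fix one, say $\beta=\gamma^d$. Then $\gf_p[T]\cong\gf_p(\beta)$, and $T$ has order $e$ by \eqref{eqn-aper}. So $\gcd(d,e)=1$ and $\gf_p(\beta)=F$. The rule $\beta*s=Ts$ makes $V$ a vector space over $F$, and hence $k\mid m$.

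Let $0\ne s\in V$. For $j\in J(s)$, the element $\gamma^j$ is a root of $P$, so $\gamma^j=\sigma_j(\beta)$ for an automorphism $\sigma_j$ of $F$. Consequently, for $u\in F^*$, we have $J(u*s)=J(s)$, and the $j$-th coefficient of $u*s$ is $\sigma_j(u)\hat s(j)$. Let $u$ generate $F^*$, and put $w=u^{p-1}$ and $h=b(u*s)/b(s)$. By \eqref{eqn-phase},
$$
h^j=\sigma_j(w)\qquad\text{for all }j\in J(s).
$$
Therefore $T_{h^i}s=w^i*s\in V$ for all $i$. By \eqref{eqn-aper}, $h$ has the same order as $w$, namely $M_k=(p^k-1)/(p-1)$. So $h$ generates the unique subgroup of $H$ of order $M_k$, which does not depend on $s$. This subgroup therefore lies in $\Gamma$. By (i), $|\Gamma|$ is divisible by
$$
{\rm lcm}(M_k,p-1)=\frac{p^k-1}{\gcd(k,p-1)},
$$
which proves (ii).

Finally, $L_\gamma$ is the transpose of $T$ and also has minimal polynomial $P$. Letting $\beta$ act as $L_\gamma$ makes $(\gf_q,+)$ an $F$-space of dimension $m/k$. This space is isomorphic to $\gf_q$ with its usual multiplication by $F$. So there is an additive automorphism $A$ with $A\circ L_\gamma=\beta A$, and $g=A\circ f$ satisfies $g(\gamma x)=\gamma^dg(x)$. As $e\mid q-1$, we can change $d$ modulo $e$ so that $\gcd(d,q-1)=1$. This proves (iii).
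\end{proof}

For odd $p$, part (i) can also be obtained by applying the theorem of Pott and Wang to each component. Parts (ii) and (iii) show that a single multiplier may force all the others.

\begin{corollary}\label{coro-field}
Let $\gcd(m,p-1)=1$, and let $f$ be balanced and difference balanced. Then $\Gamma(f)\cup\{0\}$ is a subfield of $\gf_q$. If $\Gamma(f)$ contains an element $a$ with $\gf_p(a)=\gf_q$, then $f$ is additively equivalent to a $d$-homogeneous function.
\end{corollary}

\section{The zero set of a difference balanced function}\label{sec-zero}

The zero set of a $d$-homogeneous function is a union of cosets of $\gf_q^*$, and additive equivalence does not change it. We now prove a converse in which no multiplier is assumed.

\begin{theorem}\label{thm-zero}
Suppose that $\gcd(m,p-1)=1$ and that $m$ has a prime divisor $r\ne p$. A balanced and difference balanced function $f:H\to\gf_q$ is additively equivalent to a $d$-homogeneous function if and only if $f^{-1}(0)$ is a union of cosets of $\gf_q^*$.
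\end{theorem}

\begin{proof}
Write $K=\gf_q^*$, $V=V(f)$ and $Z=f^{-1}(0)$, and assume that $Z$ is a union of cosets of $K$. The hypotheses give $m\ge3$. Put $M=(q-1)/(p-1)$, and let $C=K^{p-1}$ be the subgroup of order $M$. As $M\equiv m\pmod{p-1}$, we have $K=C\times\gf_p^*$. Let $J$ be the union of the sets $J(s)$ for $s\in V$. Fix $0\ne s_1\in V$ and put $b_0=b(s_1)$.

Call the $q^{n-1}$ cosets of $K$ outside $Z$ {\em full}. For $1\ne a\in K$, the function $f(ax)-f(x)$ vanishes on $Z$ and has only $|Z|$ zeros. So $f$ maps every full coset bijectively onto $K$. In particular, for any $0\ne s\in V$, the set $Z$ is the union of the cosets on which $s$ vanishes identically.

For a power $t$ of $p$, put $b_t(s)=b(s)^{(t-1)/(p-1)}$. Iterating Proposition~\ref{pro-phase}(ii) gives $s(b_t(s)x^t)=s(x)$. For $B\in H$, the set
$$
W_{t,B}=\{s\in V: s(Bx^t)=s(x)\text{ for all }x\}
$$
is a subspace. By \eqref{eqn-aper}, its nonzero elements are exactly the $s$ with $b_t(s)=B$.

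\smallskip
{\em Step 1: $b(s)\in b_0C$ for all $0\ne s\in V$.}
The map $x\mapsto b(s)x^p$ permutes the cosets of $K$ and preserves $s$, so it preserves $Z$. Hence multiplication by $b(s)/b_0$ preserves $Z$. The order of $b(s)/b_0$ thus divides $\gcd(|Z|,Q-1)=q-1$, and $b(s)\in b_0K$. It follows that $b_q(s)=b(s)^M$ takes at most $p-1$ values. The corresponding subspaces $W_{q,B}$ cover $V$, and $V$ is not a union of $p-1$ proper subspaces. So $b(s)^M$ is constant, as required.

\smallskip
{\em Step 2: an equidistribution property.}
Write $mn=r^\nu N$ with $r\nmid N$. Put $t=p^N$ and $m'=\gcd(m,N)<m$, so that $\gcd(t-1,q-1)=p^{m'}-1$. By Step~1, the values of $b_t$ lie in one coset of the group $K^{t-1}$, whose order is $(q-1)/(p^{m'}-1)$. We show that $b_t$ takes every value in this coset exactly $p^{m'}-1$ times.

Let $W=W_{t,B}\ne0$ and $\Phi(x)=Bx^t$. Since $t^{r^\nu}=Q$, the iterate $\Phi^{r^\nu}$ is multiplication by a constant. It preserves an ideal function, so it is the identity by \eqref{eqn-aper}. Thus $\Phi$ has $r$-power order. It permutes the $q^{n-1}$ full cosets, so it fixes one of them, say $X$.

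Consider the evaluation map from $X$ to the dual space of $W$. Since $f$ is a bijection from $X$ onto $K$, each of the $|W|-1$ nonzero vectors has exactly $q/|W|$ preimages. These fibres are $\Phi$-invariant and have size prime to $r$, so each contains a fixed point of $\Phi$. On the other hand, the quotient $a$ of two fixed points in $X$ satisfies $a^{t-1}=1$. So there are at most $p^{m'}-1$ fixed points in $X$, and $|W|-1\le p^{m'}-1$.

The sets $W_{t,B}\setminus\{0\}$ partition the $q-1$ nonzero elements of $V$. Hence equality holds for every $B$ in the coset.

\smallskip
{\em Step 3: for some $j_0\in J$, the map $s\mapsto\hat s(j_0)$ is injective on $V$.}
Let $j\in J$, let $U\ne V$ be the kernel of $s\mapsto\hat s(j)$, and let $g_j$ be the order of $K^{(t-1)j}$. By Step~2, $b_t(s)^j$ takes $g_j$ values, each exactly $(q-1)/g_j$ times on $V\setminus\{0\}$. For $s\notin U$, \eqref{eqn-phase} gives $b_t(s)^j=\hat s(j)^{t-1}$, which depends only on $s+U$. So the frequencies of the $g_j$ values on $U\setminus\{0\}$ are congruent to each other modulo $|U|$. They are less than $|U|$, so they are equal. Thus
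\begin{equation}\label{eqn-div}
g_j\ \text{ divides }\ |U|-1 .
\end{equation}

If $q\ne64$, let $z$ be a prime as in Fact~\ref{fact-zs}. By \eqref{eqn-aper}, some $j\in J$ is not divisible by $z$. Then $z\mid g_j$, and \eqref{eqn-div} forces $U=0$.

If $q=64$, then $m'=2$ and $K^{t-1}$ has order $21$. Choose $j\in J$ with $3\nmid j$. If $7\nmid j$, then $g_j=21$, and \eqref{eqn-div} again forces $U=0$. Suppose that $7\mid j$, so that $g_j=3$. For $s\notin U$ we have $\hat s(j)=b(s)^j\in b_0^jK^7$. Let $y$ be the quotient of two distinct such coefficients. Their sum is another one, so $y^9=(1+y)^9=1$. Since $(1+y)^9=(1+y^{-1})(1+y)=y+y^{-1}$, we get $y^3=1$. As $3\mid t-1$, the function $b_t(s)^j$ is then constant on $V\setminus U$, which has at least $32$ elements. This is impossible, because each value is taken $21$ times.

\smallskip
{\em Step 4: the coefficients of the components.}
Put $v(s)=\hat s(j_0)/\hat s_1(j_0)$. For $s\ne0$ we have $v(s)^{p-1}=(b(s)/b_0)^{j_0}\in C$, so $v(s)\in K$. Hence $v$ is an additive bijection from $V$ onto $\gf_q$. Write $s_v$ for the component corresponding to $v\in\gf_q$. As $v^{p-1}$ runs through $C$, the integer $j_0$ has an inverse $d_1$ modulo $M$, and $b(s_v)=b_0v^{(p-1)d_1}$.

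Let $j\in J$. Since $\hat s_v(j)$ is additive in $v$, we can write $\hat s_v(j)=\sum_{i\in I}c_iv^{p^i}$ with $\emptyset\ne I\subseteq\bbZ/m$ and $c_i\in\gf_Q^*$. Put $\delta=(p-1)d_1j$. By \eqref{eqn-phase},
$$
\sum_{i\in I}c_i^{\,p}\,v^{p^{i+1}}=b_0^{\,j}\sum_{i\in I}c_i\,v^{p^i+\delta}\qquad\text{for all }v\in K .
$$
So the sets $\{p^{i+1}:i\in I\}$ and $\{p^i+\delta:i\in I\}$ coincide modulo $q-1$.

If $\delta\equiv0\pmod{q-1}$, then $M\mid j$. Suppose that $\delta\not\equiv0$. By base-$p$ expansion, $p^i+p^{i'}$ modulo $q-1$ determines the multiset $\{i,i'\}$ in $\bbZ/m$. So $\delta$ has at most one representation as a difference of two powers of $p$ modulo $q-1$. Therefore $I=\{i\}$ and $\delta\equiv p^i(p-1)$, that is, $j\equiv j_0p^i\pmod M$. We have shown that for $a\in C$,
\begin{equation}\label{eqn-types}
a^j\,\hat s_v(j)=
\begin{cases}
\hat s_v(j) & \text{if } M\mid j,\\
\hat s_{a^{j_0}v}(j) & \text{if } M\nmid j.
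\end{cases}
\end{equation}

\smallskip
{\em Step 5: conclusion.}
Split $s_v$ into the terms with $M\nmid j$ and the terms with $M\mid j$. Both index sets are closed under multiplication by $p$, so both parts take values in $\gf_p$. They are additive in $v$. Hence they have the forms $\tr_{q/p}(v\alpha(x))$ and $\tr_{q/p}(v\beta(x))$ for functions $\alpha,\beta:H\to\gf_q$. The function $g=\alpha+\beta$ is additively equivalent to $f$, and \eqref{eqn-types} says that
$$
g(ax)=a^{j_0}\alpha(x)+\beta(x)\qquad\text{for all }a\in C .
$$
On the coset $Kx$, the function $g$ is either zero or a bijection onto $K$. In both cases $\sum_{a\in K}g(ax)^{p-1}=0$. By Theorem~\ref{thm-mult}(i), $g^{p-1}$ is invariant under $\gf_p^*$. Also $\sum_{\kappa\in C}\kappa^l=0$ for $0<l\le p-1<M$. Therefore
$$
0=(p-1)\sum_{\kappa\in C}\bigl(\kappa\,\alpha(x)+\beta(x)\bigr)^{p-1}=(q-1)\,\beta(x)^{p-1}.
$$
So $\beta=0$, and $g(ax)=a^{j_0}g(x)$ for $a\in C$. Together with Theorem~\ref{thm-mult}(i), this shows that $g$ is $d$-homogeneous for $d\equiv j_0\pmod M$ and $d\equiv d_0\pmod{p-1}$.
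\end{proof}

\section{Difference balanced functions that are not $d$-homogeneous}\label{sec-counter}

We first show that every subfield allowed by Theorem~\ref{thm-mult} occurs.

\begin{theorem}\label{thm-linear}
Let $n\ge2$ and $k\mid m$. There is a balanced and difference balanced function $f:H\to\gf_q$ with $\Gamma(f)=\gf_{p^k}^*$. If $k<m$, it can be chosen so that $\pi\circ f$ is not $d$-homogeneous for any $d$ and any permutation $\pi$ of $\gf_q$.
\end{theorem}

\begin{proof}
Put $h=m/k$. Let $\theta$ be a primitive element of $\gf_Q$, so that its degree over $\gf_{p^k}$ is $nh>h$. Let $U$ be the $\gf_{p^k}$-span of $1,\theta,\ldots,\theta^{h-1}$. Choose $\gf_p$-bases $u_1,\ldots,u_m$ of $U$ and $e_1,\ldots,e_m$ of $\gf_q$, and define
$$
f(x)=\sum_{i=1}^m\tr_{Q/p}(u_ix)\,e_i .
$$
The components of $f$ are the functions $\tr_{Q/p}(ux)$ with $u\in U$, and they are ideal for $u\ne0$. So $f$ is balanced and difference balanced, and $\Gamma(f)=\{a\in H:aU\subseteq U\}$.

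This group contains $\gf_{p^k}^*$. Conversely, if $aU\subseteq U$, then $a\in U$ is a polynomial in $\theta$ of some degree $l<h$. If $l\ge1$, then $\theta^{h-l}\in U$, while $a\theta^{h-l}$ has degree exactly $h$ and is not in $U$. So $l=0$, and $\Gamma(f)=\gf_{p^k}^*$.

Let $k<m$, and suppose that $\pi\circ f$ is $d$-homogeneous. Its zero set is a fibre of $f$ and a union of cosets of $\gf_q^*$. Since $q-1\nmid q^{n-1}$, this fibre is $f^{-1}(0)=U^\perp\setminus\{0\}$, where $\perp$ refers to the trace form. So $U^\perp$ is an $\gf_q$-subspace, and hence so is $U$. This contradicts $\Gamma(f)=\gf_{p^k}^*$.
\end{proof}

\begin{remark}
The smallest case is $q=4$, $n=2$. Let $\theta^4=\theta+1$ and $\gf_4=\{0,1,\omega,\omega^2\}$. The function $\tr_{16/2}(x)+\omega\,\tr_{16/2}(\theta x)$ gives the sequence
$$
0,\,0,\,\omega,\,1,\,0,\,\omega,\,\omega^2,\,1,\,\omega,\,1,\,\omega,\,\omega^2,\,\omega^2,\,\omega^2,\,1 .
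$$
Its zeros are in positions $0,1,4$, whereas the zeros of a $d$-homogeneous function would be five positions apart.
\end{remark}

Call $f$ a {\em projection} of $g:H\to\gf_{q'}$ if $f=L\circ g$ for an additive map $L$. Here $\gf_{q'}$ may be any subfield of $\gf_Q$. The functions above are projections of the $1$-homogeneous function $g(x)=x$. One might therefore hope to repair the conjecture by allowing projections. To show that this fails, we use the Gordon-Mills-Welch construction in the following form.

\begin{lemma}\cite{GMW62}\label{lem-gmw}
Let $\gf_r$ be a subfield of $\gf_Q$, and let $s:\gf_r^*\to\gf_p$ be ideal. Put $s(0)=0$. Then $s\circ\tr_{Q/r}$ is ideal on $H$.
\end{lemma}

\begin{proof}
Let $x$ run through $\gf_Q$. Then $y=\tr_{Q/r}(x)$ is equidistributed on $\gf_r$, so $s(y)$ is equidistributed. For $a\in\gf_r^*\setminus\{1\}$, the difference function is $s(ay)-s(y)$, which is equidistributed too. For $a\notin\gf_r$, the pair $(\tr_{Q/r}(ax),\tr_{Q/r}(x))$ is equidistributed on $\gf_r^2$, and the same conclusion follows.
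\end{proof}

\begin{theorem}\label{thm-four}
Let $k\ge3$ be an odd divisor of $n$. Define $f:\gf_{4^n}^*\to\gf_4$ by
$$
f(x)=\tr_{4^k/4}\bigl(y^{2^k+2}\bigr)+\tr_{4^k/2}\bigl(y^3\bigr),\qquad\text{where } y=\tr_{4^n/4^k}(x).
$$
Then $f$ is balanced and difference balanced, but it is not a projection of any $d$-homogeneous function.
\end{theorem}

\begin{proof}
Put $r=2^k$, so that $r\equiv2\pmod 3$, and write $\tr$ for $\tr_{r^2/2}$. The nonzero components of $f$ are
$$
s_\beta(x)=\tr_{4/2}(\beta f(x))=\tr(\beta y^{r+2})+\tr_{4/2}(\beta)\,\tr(y^3),\qquad\beta\in\gf_4^*.
$$
We have $s_1=\tr(y^{r+2})$, and $\gcd(r+2,r^2-1)=\gcd(r+2,3)=1$. So $s_1$ is ideal by Lemma~\ref{lem-gmw}.

Now let $\beta\ne1$. Then $\tr_{4/2}(\beta)=1$, $\beta^{r+2}=\beta$ and $\beta^3=1$. For $z\in\gf_{r^2}$,
$$
(z+z^r)^3=(z^3+z^{r+2})+(z^3+z^{r+2})^r .
$$
Taking $z=\beta y$ gives
$$
s_\beta(x)=\tr(z^3+z^{r+2})=\tr_{r/2}\bigl(\tr_{Q/r}(\beta x)^3\bigr).
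$$
Since $\gcd(3,r-1)=1$, Lemma~\ref{lem-gmw} shows that $s_\beta$ is ideal. Hence $f$ is balanced and difference balanced.

Let $\omega$ generate $\gf_4^*$. The operator $\Sigma=T_1+T_\omega+T_{\omega^2}$ commutes with all shifts, and
$$
\Sigma s_1=0,\qquad \Sigma s_\omega=\tr(y^3).
$$
The last function is nonzero, because the exponents $3\cdot2^i$ with $0\le i<2k$ are distinct modulo $r^2-1$. So $s_\omega$ is not a shift of $s_1$.

On the other hand, let $g:H\to\gf_{q'}$ be $d$-homogeneous. Each nonzero component of a projection of $g$ has the form $\tr_{q'/2}(a^dg(x))=\tr_{q'/2}(g(ax))$ with $a\in\gf_{q'}^*$. Any two of these are shifts of each other. Thus $f$ is not a projection of $g$.
\end{proof}

We can now give the complete answer to the conjecture.

\begin{theorem}\label{thm-main}
Let $q=p^m$ and $n\ge1$, and consider the functions from $\gf_{q^n}^*$ to $\gf_q$ that are balanced and difference balanced.
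\begin{itemize}
\item[(i)] Each of them is $d$-homogeneous for some $d$ if and only if $q$ is prime or $(q,n)=(4,1)$.
\item[(ii)] Each of them is additively equivalent to a $d$-homogeneous function for some $d$ if and only if $q$ is prime or $n=1$.
\end{itemize}
\end{theorem}

\begin{proof}
For $m=1$, both properties hold by Theorem~\ref{thm-mult}(i); for odd $p$ this is the theorem of Pott and Wang. For $m,n\ge2$, both fail by Theorem~\ref{thm-linear} with $k=1$.

Let $n=1$ and $m\ge2$. The property in (ii) holds by Fact~\ref{fact-ls}. For (i), note that every automorphism $A$ of $(\gf_q,+)$ is balanced and difference balanced. If $A$ is $d$-homogeneous, then $A(x)=A(1)x^d$, and $x\mapsto x^d$ is a field automorphism. So at most $m(q-1)$ of these maps are $d$-homogeneous. Their total number is at least $(q-1)(q-p)$, which is larger unless $q=4$. For $q=4$, the six balanced functions are $cx$ and $cx^2$ with $c\in\gf_4^*$, and all of them are $d$-homogeneous.
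\end{proof}

\section{Conclusions}\label{sec-con}

The Gong-Song conjecture is now decided for all $q$ and $n$. For $n\ge2$, homogeneity over the prime field is all that the difference balance property forces. Three refinements are not fully settled here.
\begin{itemize}
\item[--] When $\gcd(k,p-1)>1$, we do not know whether the index in Theorem~\ref{thm-mult}(ii) can exceed $1$.
\item[--] For $n\ge2$, we do not know whether the arithmetic conditions on $m$ in Theorem~\ref{thm-zero} can be dropped.
\item[--] Theorem~\ref{thm-four} concerns $q=4$ only. For the other non-prime $q$, and in particular in odd characteristic, we do not know whether every balanced and difference balanced function is a projection of a $d$-homogeneous one.
\end{itemize}

\end{document}
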